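\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propri}[thm]{Property}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\B}{\mathbf{B}}

\begin{document}

\title[Restriction of Soergel bimodules]{Restriction of Soergel bimodules
by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a representation of a Coxeter group for which Soergel's Hom
formula holds, and let $V'$ be a faithful subrepresentation, the simple
reflections acting on both as reflections. Libedinsky showed that morphisms
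of Soergel bimodules commute with restriction from $V$ to $V'$, and deduced
that Soergel's conjectures for $V$ and for $V'$ are equivalent. We give a
short proof that uses no light leaves, no braid morphisms and no
localization. We also show that faithfulness of $V'$, which is implicit in
the original proof, is necessary.
\end{abstract}

\maketitle

\section*{Introduction}

Soergel \cite{S1,S2} attached a category $\B_k(V)$ of graded bimodules to a
Coxeter system $(W,\mathcal S)$ and a representation $V$ of $W$. For
reflection faithful $V$ he computed its morphism spaces in terms of the Hecke
algebra, and he conjectured that in characteristic zero its indecomposable
objects give the Kazhdan--Lusztig basis. Elias and Williamson \cite{EW1}
proved this for suitable real representations.

The geometric representation is not always reflection faithful. Libedinsky
\cite{L2} brought it into the theory by comparing $\B_k(V)$ with $\B_k(V')$
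for a \emph{good pair} $V'\subseteq V$. His main theorem says that morphism
spaces commute with restriction to $V'$. Its proof rests on the light leaves
basis of \cite{L1}, which is built from morphisms lifting the braid
relations, on a triangularity property of that basis, and on a decomposition
of the bimodules over a field of fractions. Elias and Williamson \cite{EW2}
and Abe \cite{A1,A2} have since treated much more general representations
directly, again by means of braid morphisms and light leaves.

We replace these tools by one inequality. For \emph{any} faithful
representation, the Hecke algebra gives an upper bound for the graded
dimensions of the morphism spaces, by an induction of a few lines. If $V'$ is
a hyperplane of $V$, the comparison map is injective, and by the definition
of a good pair its source already attains the bound for its target. So the
map is bijective. The general case follows one hyperplane at a time.

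Section 1 contains the definitions. Section 2 states the three theorems of
\cite{L2}, on morphisms (\ref{t1}), indecomposable objects (\ref{t2}) and
split Grothendieck groups (\ref{t3}). The inequality is proved in Section 3
and the theorems in Section 4. These proofs quote no result about Soergel
bimodules.

Our statements require $V'$ to be faithful. This is absent from the
definition of a good pair in \cite{L2}, but it is used in formula (3.7) there
(we follow the numbering of the arXiv version). The appendix shows that
nothing is lost by requiring it. Faithfulness follows from the conclusion of
Theorem \ref{t1}, it is automatic in the application to Soergel's conjecture,
and all three theorems can fail without it.

Several ingredients are borrowed. Lemma \ref{basic} and the use of idempotent
lifting come from \cite{L2}, and Lemma \ref{adj} is \cite[Lemme 3.3]{L1}. The
sequence \eqref{seq} is a form of the rank one exact sequence behind
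Soergel's filtrations \cite[\S5]{S2}, and for reflection faithful
representations his results give equality in Proposition \ref{bound}.
Comparisons of graded dimensions also occur in \cite{L1,A1}. Our contribution
is the observation that the inequality needs only faithfulness, and that it
suffices for the theorems.

\section{Definitions}

\subsection{}
Let $(W,\mathcal S)$ be a Coxeter system with length function $\ell$, and let
$k$ be a field of characteristic different from $2$. A \emph{word} is a
finite sequence $a=(s_1,\dots,s_n)$ in $\mathcal S$. We write $\bar a$ for
the reversed word and $ab$ for a concatenation.

\begin{defn}
Put $q=v^{-2}$. The Hecke algebra $\mathcal H$ is the
$\mathbb Z[v,v^{-1}]$-algebra with basis $(T_w)_{w\in W}$ in which
$T_s^2=q+(q-1)T_s$ for $s\in\mathcal S$, and $T_wT_s=T_{ws}$ if
$\ell(ws)>\ell(w)$. For a word $a=(s_1,\dots,s_n)$, define $p_a^w$ by
\[
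(1+T_{s_1})\cdots(1+T_{s_n})=\sum_{w\in W}p_a^w\,T_w .
\]
\end{defn}

Since $T_s(1+T_s)=q(1+T_s)$, we have
\begin{equation}\label{rec}
p_{as}^{w}=p_{as}^{ws}=p_a^w+q\,p_a^{ws}
\qquad\text{if }\ell(ws)>\ell(w).
\end{equation}

\begin{defn}
A \emph{reflection representation} is a finite-dimensional representation $U$
of $W$ over $k$ in which the fixed space of each $s\in\mathcal S$ is a
hyperplane. Let $x_s\in U^*$ be an equation of this hyperplane. Let $R=R(U)$
be the symmetric algebra of $U^*$, with $U^*$ in degree $2$, and let $R^s$ be
its subring of $s$-invariants. Writing tensor products over $R$ by
juxtaposition, we put
\[
\theta_s=R\otimes_{R^s}R,\qquad
\theta_a=\theta_{s_1}\cdots\theta_{s_n},\qquad \theta_\emptyset=R .
\]
The objects of the \emph{Soergel category} $\B_k(U)$ are the direct summands
of finite direct sums of graded bimodules $\theta_a(d)$, where
$M(d)_i=M_{i+d}$. Its split Grothendieck group $\langle\B_k(U)\rangle$ is the
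group completion of the monoid of isomorphism classes under $\oplus$.
Isomorphisms and direct sum decompositions always preserve the grading.
\end{defn}

We have $s(x_s)=-x_s$, $x_s^2\in R^s$ and $R=R^s\oplus R^sx_s$. Hence
$\theta_a$ is a free left $R$-module with basis
\begin{equation}\label{basis}
1\otimes x_{s_1}^{e_1}\otimes\cdots\otimes x_{s_n}^{e_n},
\qquad e\in\{0,1\}^n .
\end{equation}
For $w\in W$, let $R_w$ be the left module $R$ with right action
$m\cdot r=m\,w(r)$.

\begin{defn}
Let $M,N$ be graded bimodules, finitely generated as left modules. We write
$\Hom(M,N)$ for the graded left $R$-module of all bimodule maps. Its graded
dimension is
\[
h(M,N)=\sum_d\dim_k\Hom(M,N)_d\;v^d\in\mathbb Z((v)).
\]
Such series are compared coefficient by coefficient. The graded dimension of
$R$ is $h_R=(1-v^2)^{-\dim U}$, and the shift $(2)$ multiplies graded
dimensions by $q$.
\end{defn}

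\begin{defn}[\cite{L2}]
A \emph{good pair} $(V,V')$ consists of a representation $V$ and a
subrepresentation $V'$, both reflection representations, such that $R=R(V)$
has the following property.
\end{defn}

\begin{propri}\label{H}
For every word $a$, if $p_a^1=\sum_in_iq^i$, then
\[
\Hom(\theta_a,R)\simeq\bigoplus_iR(2i)^{\oplus n_i}
\]
as graded $R$-modules. (The left and right actions on this space agree.)
\end{propri}

\begin{rem}\label{RF}
A representation is \emph{reflection faithful} (RF) if it is faithful and the
elements whose fixed space is a hyperplane are exactly the conjugates of
elements of $\mathcal S$. Over an infinite field, RF representations have
Property \ref{H} (\cite[Theorems 5.3 and 5.15]{S2}; see
\cite[Corollaire 4.2]{L1}). For finite $\mathcal S$, Soergel constructs a
real RF representation $U_0$ containing the geometric representation $U_0'$
\cite[Proposition 2.1]{S2}. Thus $(U_0,U'_0)$ is a good pair, and $U'_0$ is
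faithful.
\end{rem}

\subsection{}
Fix a good pair $(V,V')$. Put $R=R(V)$ and $\B=\B_k(V)$, and let $R'$, $\B'$,
$\theta'_a$ be the corresponding objects for $V'$. If $Z\subseteq V^*$ is the
annihilator of $V'$, then $R'=R/ZR$. For $M\in\B$ put
\[
\X(M)=R'\otimes_RM\otimes_RR' .
\]

\section{Main theorems}

\begin{lem}\label{basic}
The group $W$ acts trivially on $V/V'$. For $M\in\B$ we have $\X(M)=M/ZM$,
and $\X$ is a tensor functor $\B\to\B'$ with $\X(\theta_a)\simeq\theta'_a$.
\end{lem}

\begin{proof}
For $s\in\mathcal S$, the line $(s-1)V$ contains the line $(s-1)V'$, so it
lies in $V'$. Thus $W$ acts trivially on $V/V'$ and on its dual $Z$. An
element of $Z$ therefore acts in the same way on the two sides of any
$M\in\B$. This gives $\X(M)=M/ZM$ and $\X(MN)\simeq\X(M)\X(N)$. Finally,
$x_s|_{V'}$ is an equation of the fixed hyperplane of $s$ in $V'$. So the
natural bimodule map $\theta_a/Z\theta_a\to\theta'_a$ takes the basis
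\eqref{basis} to a basis.
\end{proof}

The following are Th\'eor\`emes 2.2, 2.3 and 2.4 of \cite{L2}. In all three,
$(V,V')$ is a good pair with $V'$ faithful.

\begin{thm}\label{t1}
For all $M,N\in\B$, the functor $\X$ induces an isomorphism of graded
$R'$-modules
\[
R'\otimes_R\Hom(M,N)\xrightarrow{\ \sim\ }\Hom(\X(M),\X(N)).
\]
\end{thm}

\begin{thm}\label{t2}
An object $M\in\B$ is indecomposable if and only if $\X(M)$ is.
\end{thm}

\begin{thm}\label{t3}
The functor $\X$ is bijective on isomorphism classes, and it induces a ring
isomorphism $\langle\B\rangle\to\langle\B'\rangle$.
\end{thm}

\subsection{}
A representation $U$ is \emph{reflection vector faithful} (RVF) if the
conjugates of elements of $\mathcal S$ act as reflections with pairwise
distinct $(-1)$-eigenlines. RF representations and the geometric
representation are RVF. If $U$ is RVF and $k$ is infinite, there is a unique
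ring homomorphism $\varepsilon_U:\mathcal H\to\langle\B_k(U)\rangle$ with
$v\mapsto\langle R(1)\rangle$ and $1+T_s\mapsto\langle\theta_s\rangle$
\cite[Theorem 1.10]{S2}. \emph{Soergel's conjecture for $U$} is the statement
that $\varepsilon_U$ sends each Kazhdan--Lusztig basis element to the class
of an indecomposable object.

\begin{rem}
Let $(V,V')$ be a good pair of RVF representations over an infinite field.
Then $V'$ is faithful by Proposition \ref{faith}, and
$\X\circ\varepsilon_V=\varepsilon_{V'}$ because both sides agree on
generators. By Theorems \ref{t2} and \ref{t3}, Soergel's conjectures for $V$
and for $V'$ are equivalent. This applies in particular to $(U_0,U'_0)$.
\end{rem}

\section{Working with graded dimensions}

In this section $U$ is any reflection representation and $R=R(U)$. We write
$\Hom^s(M,N)$ for the space of maps that are left $R$-linear and right
$R^s$-linear. Such a map lies in $\Hom(M,N)$ exactly when it commutes with
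right multiplication by $x_s$.

\begin{lem}\label{adj}
There are isomorphisms of graded vector spaces
\[
\Hom(M\theta_s,N)\simeq\Hom^s(M,N)\simeq\Hom(M,N\theta_s)(2).
\]
Consequently, for words $a$ and $b$, with $b$ of length $m$,
\begin{equation}\label{move}
h(\theta_a,\theta_b)=q^{-m}\,h(\theta_{a\bar b},R).
\end{equation}
\end{lem}

\begin{proof}
The first isomorphism is extension of scalars, since
$M\theta_s=M\otimes_{R^s}R$. For the second, an element of
$\Hom^s(M,N\theta_s)$ is uniquely of the form
\[
u\mapsto g(u)\otimes1+f(u)\otimes x_s,\qquad f,g\in\Hom^s(M,N).
\]
It commutes with $x_s$ if and only if $g(u)=f(ux_s)$ and $g(ux_s)=f(u)x_s^2$
for all $u$. The first equation implies the second. So $f$ is arbitrary and
determines $g$, and the resulting map has degree $\deg f+2$. Applying the
isomorphisms $m$ times gives \eqref{move}.
\end{proof}

\begin{prop}\label{bound}
If $U$ is faithful, then for every word $a$ and every $w\in W$,
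\[
h(\theta_a,R_w)\le p_a^w\,h_R .
\]
\end{prop}

\begin{proof}
We use induction on the length of $a$. A bimodule map $f:R\to R_w$ satisfies
$(r-w(r))f(1)=0$ for all $r\in R$. As $U$ is faithful, $\Hom(R,R_w)=0$ for
$w\neq1$. Also $\Hom(R,R)=R$. This settles the empty word.

Suppose that the bound holds for $a$, and put $M=\theta_a$. Let
$s\in\mathcal S$. We treat the two elements of a coset $\{w,ws\}$ together,
naming them so that $\ell(ws)>\ell(w)$. The bimodules $R_w$ and $R_{ws}$ have
the same right action of $R^s$, while $x_s$ acts on the right of the first by
$\beta=w(x_s)$ and of the second by $-\beta$. By Lemma \ref{adj}, both
$\Hom(M\theta_s,R_w)$ and $\Hom(M\theta_s,R_{ws})$ are therefore isomorphic
to
\[
F=\Hom^s(M,R_w)=\Hom^s(M,R_{ws}).
\]
For $f\in F$, define $Df\in F$ by $(Df)(u)=f(ux_s)-\beta f(u)$. The operator
$D$ has degree $2$, and its kernel is $\Hom(M,R_w)$. Moreover
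\[
(Df)(ux_s)=\beta^2f(u)-\beta f(ux_s)=-\beta\,(Df)(u),
\]
so $Df\in\Hom(M,R_{ws})$. We obtain an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\Hom(M,R_w)\longrightarrow F
\xrightarrow{\ D\ }\Hom(M,R_{ws})(2).
\end{equation}
Hence the graded dimension of $F$ is at most $(p_a^w+q\,p_a^{ws})h_R$. By
\eqref{rec}, this is the required bound for the word $as$, both at $w$ and at
$ws$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Suppose first that $V'$ is a hyperplane, so that $Z=kz$ for some $z\neq0$.
The map in the theorem is compatible with shifts, direct sums and direct
summands. We may thus take $M=\theta_a$ and $N=\theta_b$, with $b$ of length
$m$. Put $H=\Hom(M,N)$. The map is then
\begin{equation}\label{comp}
H/zH\longrightarrow\Hom(\theta'_a,\theta'_b).
\end{equation}
Multiplication by $z$ is an injective bimodule endomorphism of $N$, since $N$
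is a free left module. So any $f\in H$ with $f(M)\subseteq zN$ equals $zg$
for some $g\in H$. This says that \eqref{comp} is injective.

Multiplication by $z$ is also injective on $H$. By \eqref{move} and Property
\ref{H}, the source of \eqref{comp} has graded dimension
\[
(1-v^2)\,q^{-m}p^1_{a\bar b}\,h_R=q^{-m}p^1_{a\bar b}\,h_{R'} .
\]
By \eqref{move} and Proposition \ref{bound}, both applied to $V'$, the target
has graded dimension at most $q^{-m}p^1_{a\bar b}\,h_{R'}$. Hence
\eqref{comp} is bijective.

In general we use induction on $\dim V/V'$, the case $V=V'$ being trivial.
Choose a hyperplane $U$ of $V$ containing $V'$. It is stable under $W$ by
Lemma \ref{basic}. It is a faithful reflection representation because it lies
between $V'$ and $V$. So the theorem holds for $(V,U)$. Taking $M=\theta_a$
and $N=R$ shows that $U$ inherits Property \ref{H}. Thus $(U,V')$ is a good
pair, and the theorem holds for it by induction. Composing the two
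restrictions gives the theorem for $(V,V')$.
\end{proof}

\begin{lem}\label{nil}
For $M\in\B$, the ring homomorphism $\End(M)_0\to\End(\X(M))_0$ is
surjective, and its kernel consists of nilpotent elements. Every idempotent
of the target lifts to an idempotent.
\end{lem}

\begin{proof}
Surjectivity follows from Theorem \ref{t1}. If $f$ is in the kernel, then
$f^j(M)\subseteq Z^jM$ for all $j$. Fix finitely many homogeneous generators
of $M$. For large $j$ the module $Z^jM$ is zero in their degrees, so $f^j=0$.
Finally, in any ring idempotents lift modulo a nil ideal
\cite[Theorem 21.28]{Lam}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
A nilpotent idempotent is zero. By Lemma \ref{nil}, an idempotent
$e\in\End(M)_0$ therefore has $\X(e)=0$ only if $e=0$, and $\X(e)=1$ only if
$e=1$. In particular $M\ne0$ if and only if $\X(M)\neq0$. Since idempotents
lift, $M$ has an idempotent of degree zero other than $0$ and $1$ if and only
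if $\X(M)$ has one.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
By Lemma \ref{basic}, every object of $\B'$ is isomorphic to the image of an
idempotent in $\End(\X(M))_0$ for some $M\in\B$. If $e$ is an idempotent
lifting it, the object is isomorphic to $\X(eM)$.

Now suppose that $\X(M)\simeq\X(N)$. By Theorem \ref{t1}, an isomorphism and
its inverse lift to maps $f:M\to N$ and $g:N\to M$ of degree zero. By Lemma
\ref{nil}, $gf-1$ and $fg-1$ are nilpotent. So $gf$ and $fg$ are invertible,
and $M\simeq N$.

Thus $\X$ is bijective on isomorphism classes. It respects direct sums and
tensor products, so it induces a ring isomorphism
$\langle\B\rangle\to\langle\B'\rangle$.
\end{proof}

\appendix
\section{The faithfulness of $V'$}

Sections 3 and 4 do not depend on this appendix, whose purpose is to justify
the form of the statements.

We use the standard localization maps. Let $U$ be a reflection
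representation, $K$ the field of fractions of $R(U)$, and $a=(s_1,\dots,s_n)$
a word. For $e\in\{0,1\}^n$ put $w_j=s_1^{e_1}\cdots s_j^{e_j}$ and
$a^e=w_n$. Define $\varphi_e\in\Hom(\theta_a,R(U)_{a^e})$ by
\[
\varphi_e(r_0\otimes\cdots\otimes r_n)=r_0\,w_1(r_1)\cdots w_n(r_n).
\]
The $\varphi_e$ are ring homomorphisms $\theta_a\to K$. They are distinct: if
$e$ and $e'$ first differ at $j$, then $\varphi_e$ and $\varphi_{e'}$ take
opposite nonzero values on the tensor with $r_j=x_{s_j}$ and all other
entries $1$. By Dedekind's lemma they are linearly independent over $K$. By
\eqref{basis} they form a $K$-basis of the space of left $R(U)$-linear maps
$\theta_a\to K$.

\begin{prop}\label{faith}
Let $(V,V')$ be any good pair.
\begin{enumerate}
\item The representation $V$ is faithful.
\item If the conclusion of Theorem \ref{t1} holds, then $V'$ is faithful.
\item If $V$ or $V'$ is RVF, then $V'$ is faithful.
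\end{enumerate}
\end{prop}

\begin{proof}
(1) At $v=1$ the Hecke algebra becomes $\mathbb ZW$. By Property \ref{H}, the
rank of $\Hom(\theta_a,R)$ is therefore the number of $e$ with $a^e=1$.
Suppose that $w\ne1$ acts trivially on $V$, and let $a$ be a word with
product $w$. Then $\varphi_{(1,\dots,1)}$ and the $\varphi_e$ with $a^e=1$
are linearly independent elements of $\Hom(\theta_a,R)$. Their number exceeds
the rank, a contradiction.

(2) The conclusion of Theorem \ref{t1} gives Property \ref{H} for $V'$. Apply
(1) to the good pair $(V',V')$.

(3) A conjugate of an element of $\mathcal S$ has the same $(-1)$-eigenline
in $V$ as in $V'$, so $V'$ is RVF in either case. Let $w$ act trivially on
$V'$. For each $s\in\mathcal S$, the elements $wsw^{-1}$ and $s$ have the
same $(-1)$-eigenline, so they are equal. Thus $w$ is central. In the real
geometric representation, which is faithful, a central element sends each
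simple root to itself or to its negative. Hence $w^2=1$. On $V$ we also have
$(w-1)^2=0$, because $w$ is trivial on $V'$ and on $V/V'$. So $2(w-1)=0$ on
$V$, and $w=1$ by (1).
\end{proof}

\begin{ex}
We construct a good pair for which $V'$ is not faithful and the conclusions
of all three theorems fail. Let $k=\mathbb R$, and let $W$ be the infinite
dihedral group with generators $s,t$. Soergel's representation $U_0$ has
dimension $3$. The forms $x_s,x_t\in U_0^*$ are linearly independent, and can
be normalized so that
\[
s(x_t)=x_t+2x_s,\qquad t(x_s)=x_s+2x_t .
\]
Let $V=U_0/(\ker x_s\cap\ker x_t)$. Its dual $kx_s\oplus kx_t$ is the
geometric representation, so $V$ is faithful.

We check Property \ref{H} for $R=R(V)$. Write $A=R(U_0)=R[y]$, and let
$\theta^A_a$ be the bimodule defined by $U_0$ and a word $a$. By
\eqref{basis}, $\theta_a^A=A\otimes_R\theta_a$ as an $(A,R)$-bimodule.
Suppose that a left $A$-linear map $\sum c_e\varphi_e:\theta^A_a\to A$ is
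right $R$-linear. Then $c_e\,(a^e(r)-r)=0$ for all $e$ and all $r\in R$. As
$V$ is faithful, $c_e=0$ whenever $a^e\ne1$, so the map is right $A$-linear.
Therefore
\[
\Hom_{A,A}(\theta^A_a,A)=\Hom_{R,R}(\theta_a,R[y])=\Hom_{R,R}(\theta_a,R)[y].
\]
Property \ref{H} holds for $A$ by Remark \ref{RF}. Reducing modulo $y$ gives
it for $R$.

Let $V'\subset V$ be the kernel of the invariant form $x_s+x_t$. Both $s$ and
$t$ act on this line by $-1$. So $(V,V')$ is a good pair, and
$\theta'_s=\theta'_t$. From $p^1_{(s,t)}=1$, $p^1_{(s,t,t,s)}=(1+q)^2$ and
\eqref{move} we get
\[
h(\theta_s,\theta_t)=v^2h_R,\qquad
h(\theta_s\theta_t,\theta_s\theta_t)=(1+v^2)^2h_R .
\]
By the first formula, the identity $\theta'_s\to\theta'_t$ does not lift. The
same formula shows that the additive function $\dim\Hom(\theta_s,-)_0$
separates the classes $\langle\theta_s\rangle$ and $\langle\theta_t\rangle$,
which have the same image in $\langle\B'\rangle$. By the second formula,
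$\theta_s\theta_t$ is indecomposable, whereas its image
$\theta'_s\theta'_s\simeq\theta'_s\oplus\theta'_s(-2)$ is not.
\end{ex}

\end{document}
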